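\documentclass[intlimits]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Systems of Parabolic Equations with Periodic Coefficients: Completeness of Floquet Solutions and Its Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the Floquet theorem fails for linear reaction--diffusion systems $u_t=\Delta u+c(t,x)u$. On a bounded convex domain in $\RR^N$, $N\ge 6$, a real, smooth, time-periodic matrix $c$ is constructed for which the Dirichlet problem has a nonzero solution decaying at least as fast as $\exp(-\gamma t^{5/3})$. The Floquet solutions of the adjoint system then span a subspace whose closure has infinite codimension. On a cube of any dimension, by contrast, Floquet solutions are proved to be complete for every bounded periodic $c$ that is continuous in $x$ uniformly in $t$, with no smallness or spectral gap condition.
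\end{abstract}

\noindent{\small\textbf{\textit{MSC.}} Primary 35K40, 35B10, 35P10. Secondary 35B40, 37L30.}

\section{Introduction}
\label{sect:intro}

A linear nonautonomous evolution equation generates a skew-product dynamical system over the hull of its coefficients. For systems of parabolic equations, with or without delay, the continuity and compactness needed for this construction were established by M. Kryspin and J. Mierczy\'nski~\cite{KM}, with Lyapunov exponents in view. The multiplicative ergodic theorem then provides finite-dimensional invariant subbundles belonging to the finite exponents, and a remainder on which the exponent is $-\infty$. The finite exponents describe all solutions only when that remainder is trivial. It is well known that a delay can make it nontrivial. We ask what happens when there is no delay and the dependence on time is as simple as possible, namely periodic.

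We consider the model system of \cite[Thm.~1.1]{KM} with the delay terms removed,
\begin{equation}
\label{eq:main}
\begin{aligned}
\frac{\p u^\alpha}{\p t}&=\Delta u^\alpha+\sum_{\beta=1}^{n}c^{\alpha\beta}(t,x)u^\beta, && 1\le\alpha\le n,\ t>0,\ x\in D,\\
u^\alpha&=0, && 1\le\alpha\le n,\ t>0,\ x\in\p D,
\end{aligned}
\end{equation}
where $D\subset\RR^N$ is a bounded domain and the \emph{potential} $c=[c^{\alpha\beta}]$ is bounded and periodic in $t$. Every solution of a periodic ordinary differential system is a sum of Floquet solutions. The counterpart for~\eqref{eq:main} would be that Floquet solutions are \emph{complete}, meaning that their initial values span a dense subspace. The dual assertion is that there are no \emph{small} solutions, that is, nonzero solutions decaying faster than every exponential. The problem originates in the stability theory of periodic fluid flows. It is discussed at length by P. Kuchment in \cite[Chpt.~5]{Ku-book} and in \cite[Sect.~9]{Ku-survey}, where the heat equation with a periodic potential is singled out as the basic example.

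Let us recall what is known. For scalar equations on an interval there is a full Floquet theory, see S.-N. Chow, K. Lu and J. Mallet-Paret~\cite{CLM}. Abstract completeness theorems (A. I. Miloslavskii~\cite{Mil}, see also~\cite{Ku-book}) require gaps in the spectrum of the Laplacian that are large compared with $c$. The gaps are unbounded for an interval and for a square, but they are bounded for a cube of dimension $N\ge3$. In the related theory of inertial manifolds, gaps can be replaced by the spatial averaging of J. Mallet-Paret and G. R. Sell~\cite{MS}. That method covers scalar equations on the three-dimensional cube, but breaks down in dimension four~\cite{MSS} and for systems~\cite{Ro}. On general domains, positivity gives the principal Floquet bundle~\cite{HP,MiSh} and says nothing about completeness.

In the negative direction, V. Z. Meshkov~\cite{Me} found a small solution of a parabolic equation whose coefficients are not periodic. Periodic counterexamples exist when $c$ is replaced by an abstract, nonlocal, bounded operator, see~\cite{Ku-book} and A. Eden, V. Kalantarov and S. Zelik~\cite{EKZ}. The result closest to ours is due to A. Kostianko and S. Zelik~\cite{KZ}, who constructed a periodic reaction--diffusion--\emph{advection} system on a circle all of whose nonzero solutions are small. The first-order terms are essential there, since they are strong enough to carry a solution from one Fourier mode to the next in each period. To our knowledge it has been an open question whether a potential alone can destroy completeness.

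\medskip
In the present paper we show that it can, and also that on a cube it cannot as long as it is continuous in $x$. The validity of the Floquet theorem for~\eqref{eq:main} therefore depends on the shape of the domain.

Section~\ref{sect:notation} contains notation and two auxiliary lemmas, and Section~\ref{sect:assumptions} the assumptions and definitions. Cubes are treated in Section~\ref{sect:cube}. The counterexample, which is our principal result, occupies Section~\ref{sect:small} and does not depend on Section~\ref{sect:cube}. Subsection~\ref{subsect:ball} collects facts on the eigenfunctions of a ball. In Subsection~\ref{subsect:difference} we find a small solution of a difference equation with operator coefficients. In Subsection~\ref{subsect:realization} the building blocks of those coefficients are produced exactly by potentials, and in Subsection~\ref{subsect:construction} the pieces are put together.

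The results can be summarized as follows.

\begin{theorem}
\label{thm:intro}\mbox{}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $N\ge6$, $n\ge14$ and $D=B\times(0,\pi)^{N-3}$, where $B$ is the unit ball in $\RR^3$. There is a real potential $c\in C^\infty(\RR\times\bar D)$, of period $1$ in $t$, such that~\eqref{eq:main} has a nonzero solution satisfying
\begin{equation}
\label{eq:decay}
\norm{u(t)}_{L_2(D)^n}\le M\exp(-\gamma t^{5/3}),\qquad t\ge0,
\end{equation}
for some $M,\gamma>0$. For the potential $c(-t,x)^{\top}$, the closed span of the initial values of Floquet solutions has infinite codimension.
\item Let $N\ge1$, $n\ge1$ and $D=(0,\pi)^N$. For every bounded measurable potential that is periodic in $t$ and continuous in $x\in\bar D$ uniformly in $t$, the Floquet solutions of~\eqref{eq:main} are complete and there are no small solutions.
\end{enumerate}
\end{theorem}

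Part (i) is Theorem~\ref{thm:small} and part (ii) is Theorem~\ref{thm:cube}. Part (ii) includes the scalar heat equation, but the construction in (i) needs several components. We do not decide whether there is a scalar counterexample, or one with $N\le5$, or one on a domain with smooth boundary.

Several of our tools come from elsewhere. The induction over resonant subspaces in Section~\ref{sect:cube} is modeled on the analysis of Schr\"odinger equations on tori~\cite{Bou,AM}. The nilpotent action of complex potentials on spherical harmonics was used by V. Guillemin and A. Uribe~\cite{GU}. Lemma~\ref{lm:filter} belongs to the moment method of H. O. Fattorini and D. L. Russell~\cite{FR}. The way auxiliary components are filled and then emptied in Subsection~\ref{subsect:construction} is borrowed from reversible computation~\cite{Ben}.

\section{Notation and auxiliary results}
\label{sect:notation}

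Function spaces are complex, $\ii$ is the imaginary unit and $\NN=\{1,2,\dots\}$. The symbols $(\cdot,\cdot)$ and $\norm{\cdot}$ refer to the $L_2$ space that is clear from the context, and $\norm{\cdot}$ also denotes the operator norm. For a matrix-valued function, $\norm{\cdot}_\infty$ is the essential supremum of the operator norm. By a \emph{root vector} of a compact operator $P$ we mean an element of $\ker(P-\mu)^m$ with $\mu\ne0$ and $m\in\NN$. The singular values of $P$ are denoted by $s_j(P)$.

The first lemma is a standard completeness criterion of Keldysh type.

\begin{lemma}
\label{lm:Keldysh}
Let $P$ be a compact operator in a Hilbert space such that $P^*$ is injective and $\sum_j s_j(P)^\epsilon<\infty$ for all $\epsilon>0$. If $\norm{(I-zP)^{-1}}=O(\abs{z}^2)$ as $z\to\infty$ along some ray, then the root vectors of $P$ span a dense subspace.
\end{lemma}

\begin{proof}
Let $g$ be orthogonal to all root vectors and let $f$ be arbitrary. The principal parts of $(I-zP)^{-1}f$ take values in the span of the root vectors, so $\varphi(z):=((I-zP)^{-1}f,g)$ is entire. Both $\det(I-zP)$ and $\det(I-zP)\varphi(z)$ are bounded by a multiple of $\prod_j(1+\abs{z}s_j(P))$, see \cite[Thm.~V.5.1]{GK}. They have order zero, and hence so has $\varphi$. An entire function of order zero that is bounded on a ray is constant, by the Phragm\'en--Lindel\"of principle (for both facts see \cite[Chpt.~I]{Lev}). We apply this to $\varphi$ minus its Taylor polynomial of degree two, divided by $z^3$, and find that $\varphi$ is a polynomial of degree at most two. Thus $(P^3f,g)=0$ for all $f$, and $g=0$.
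\end{proof}

We fix a nonnegative $\varrho\in C_c^\infty((-\frac18,\frac18))$ of integral one, and write $\varrho_a(t):=a^{-1}\varrho(t/a)$.

\begin{lemma}
\label{lm:filter}
Let $J$ be an open interval of length $\tau$. Let $\mathcal E_0$ be a set of $\nu\ge0$ nonzero reals, and let $\mathcal E_1$ be an at most countable set of nonzero reals with $\sum_{E\in\mathcal E_1}\abs{E}^{-1}\le\tau/20$. Then there is a real $\theta\in C_c^\infty(J)$ such that
\[
\int\theta(t)\,\dd t=1,\qquad \int\theta(t)e^{Et}\,\dd t=0\quad\text{for all }E\in\mathcal E_0\cup\mathcal E_1,
\]
and
\[
\sup\abs{\theta^{(q)}}\le C_q\,\tau^{-q-1}\prod_{E\in\mathcal E_0}\Bigl(1+\frac{C\nu}{\tau\abs{E}}\Bigr),\qquad q=0,1,\dots,
\]
where $C$ is an absolute constant and $C_q$ depends on $q$ only.
\end{lemma}

\begin{proof}
The conditions are invariant under translations, so let $J$ be centered at $0$. For $E\in\mathcal E_1$ apply $1+E^{-1}\frac{\dd}{\dd t}$ to the uniform probability density on $[-2/\abs{E},2/\abs{E}]$. The result is a real measure $m_E$ with
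\[
\int e^{zt}\,\dd m_E(t)=\Bigl(1-\frac zE\Bigr)\frac{\sinh(2z/E)}{2z/E}.
\]
This function equals $1$ at $0$ and vanishes at $E$. On the imaginary axis its modulus is at most $1$, because $(1+\xi^2)\sin^2 2\xi\le4\xi^2$. The last inequality is obvious for $\xi^2\ge1/3$, and otherwise it follows from $(\sin y)/y\le e^{-y^2/6}$, $\abs{y}\le\pi$.

The convolution of $\varrho_\tau$ with finitely many of the $m_E$ is supported in $\abs{t}\le\tau/8+\tau/10$. By Fourier inversion, its $q$th derivative is bounded by $C_q\tau^{-q-1}$. The Arzel\`a--Ascoli theorem gives a limit function with the same bounds, of integral one, which satisfies the conditions for all $E\in\mathcal E_1$.

Now convolve this function with $\varrho_{\tau/\nu}+E^{-1}\varrho_{\tau/\nu}'$ for each $E\in\mathcal E_0$. Such a factor has integral one, annihilates $e^{Et}$, and has $L_1$-norm at most $1+C\nu/(\tau\abs{E})$. The support grows by at most $\tau/8$ on each side, so it stays in $J$.
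\end{proof}

\section{Assumptions and definitions}
\label{sect:assumptions}

The first assumption is in force throughout. The second is used in Section~\ref{sect:cube}.

\begin{enumerate}[label=\textbf{(FA\arabic*)},ref=\textbf{(FA\arabic*)},align=left]
\item\label{AS-periodic} (Boundedness and periodicity) \textit{$D\subset\RR^N$ is a bounded domain, and the functions $c^{\alpha\beta}\in L_\infty(\RR\times D)$ have period $T>0$ in $t$.}
\item\label{AS-cont} (Continuity in space) \textit{The functions $c(t,\cdot)$, $t\in\RR$, are equicontinuous on $\bar D$.}
\end{enumerate}

Solutions of~\eqref{eq:main} are mild $L_2$-solutions, given by the Duhamel formula as in \cite[Sect.~5]{KM}. For $t>s$ the solution operator $U(t,s)$ maps $L_2(D)^n$ boundedly into $W^1_{2,0}(D)^n$, and it is injective by backward uniqueness~\cite{LM}. The \emph{period map} is $P:=U(T,0)$. Its adjoint $P^*$ is the period map for the potential $c^\dagger(t,x):=\overline{c(-t,x)}^{\top}$, and so is injective as well.

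The embedding of $W^1_{2,0}(D)$ in $L_2(D)$ has singular values $O(j^{-1/N})$, and $P$ is a product of arbitrarily many operators $U(t,s)$. Therefore
\begin{equation}
\label{eq:Schatten}
\sum_j s_j(P)^\epsilon<\infty\quad\text{for all }\epsilon>0.
\end{equation}

\begin{definition}
A \emph{Floquet solution} is a solution whose initial value is a root vector of $P$. Floquet solutions are \emph{complete} if their initial values span a dense subspace of $L_2(D)^n$. A nonzero solution $u$ is \emph{small} if $e^{\gamma t}\norm{u(t)}\to0$ as $t\to\infty$, for every $\gamma\in\RR$.
\end{definition}

\begin{lemma}
\label{lm:duality}
If~\eqref{eq:main} has a small solution, then the closed span of the root vectors of $P^*$ has infinite codimension.
\end{lemma}

\begin{proof}
Let $Z$ be the linear space consisting of $0$ and the initial values of small solutions. Let $\Pi$ be the Riesz projection of $P$ at a nonzero eigenvalue. Since $P$ is invertible on the range of $\Pi$, there is $\epsilon>0$ with $\norm{\Pi P^mf}\ge\epsilon^m\norm{\Pi f}$ for all $f$ and $m$. Hence $\Pi f=0$ for $f\in Z$, that is, $Z$ is orthogonal to the range of $\Pi^*$. Further, $Z$ is invariant under $P$ and contains no eigenvector of $P$. Being nontrivial, it has infinite dimension.
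\end{proof}

\section{Equations on a cube}
\label{sect:cube}

In this section $D=(0,\pi)^N$, and both \ref{AS-periodic} and \ref{AS-cont} are assumed. We extend $c$ evenly, and solutions oddly, in each space variable to the torus $\mathbb T^N=(\RR/2\pi\ZZ)^N$. In the space
\[
\mathcal X:=L_2\bigl((\RR/T\ZZ)\times\mathbb T^N\bigr)^n
\]
the operator $L:=\p_t-\Delta$ is normal, with eigenvalues $2\pi\ii\nu/T+\abs{k}^2$, where $\nu\in\ZZ$ and $k\in\ZZ^N$. In particular, it has compact resolvent. By the \emph{frequencies} of a function we mean those $k$ which occur in its Fourier series in $x$.

Call a subspace $V\subset\RR^N$ \emph{rational} if it is spanned by integer vectors. For such $V$, let $c_V$ be obtained from $c$ by keeping only the frequencies in $V$. This is an average of translates of $c$, so $\norm{c_V}_\infty\le\norm{c}_\infty$. Each of the countably many operators $L_V:=L-c_V$ has compact resolvent, hence countable spectrum. We fix $\eta\in\RR$ such that the line $\operatorname{Im}\zeta=\eta$ meets none of these spectra.

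\begin{proposition}
\label{prop:resolvent}
The norms of $(L_V-\lambda-\ii\eta)^{-1}$ are bounded uniformly in $\lambda\in\RR$ and in rational $V$.
\end{proposition}

\begin{proof}
Write $\zeta=\lambda+\ii\eta$.

\emph{Step 1.} Fix $V$, and decompose vectors as $k=k_V+k_\perp$ with $k_V\in V$ and $k_\perp\in V^\perp$. For $\kappa\in\ZZ^N$ let $\mathcal X_\kappa$ consist of the functions with frequencies in $\kappa+V$. The distinct $\mathcal X_\kappa$ form an orthogonal decomposition of $\mathcal X$ which reduces $L_V$. We claim that, for any $\lambda_0$, the norm of $(L_V-\zeta)^{-1}$ on $\mathcal X_\kappa$ is bounded uniformly over all $\kappa$ and $\lambda$ with $\lambda-\abs{\kappa_\perp}^2\le\lambda_0$.

The orthogonal projection onto $V$ has a rational matrix, so $\kappa_V$ takes only finitely many values modulo $V\cap\ZZ^N$. Adding an element of $V\cap\ZZ^N$ to $\kappa$ does not change $\mathcal X_\kappa$. If $\kappa_V=\kappa'_V$, then multiplication by $e^{\ii(\kappa'-\kappa)\cdot x}$ intertwines $L_V-\abs{\kappa_\perp}^2$ on $\mathcal X_\kappa$ with $L_V-\abs{\kappa'_\perp}^2$ on $\mathcal X_{\kappa'}$. Up to unitary equivalence there are thus finitely many such operators. The resolvent of each is continuous on the line $\operatorname{Im}\zeta=\eta$, and tends to zero as $\lambda\to-\infty$. The claim follows.

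If $V=\{0\}$, the only such operator is $\p_t-c_V(t)$, whose resolvent also tends to zero as $\lambda\to+\infty$. So the proposition holds for $V=\{0\}$.

\emph{Step 2.} We argue by induction on the dimension. Let $r\ge1$, and let $M\ge1$ be a bound valid for all rational subspaces of dimension less than $r$. Put $\epsilon=1/(20M)$. By \ref{AS-cont}, some Fej\'er mean $w$ of $c$ with respect to $x$ satisfies $\norm{c-w}_\infty\le\epsilon$ and $\norm{w}_\infty\le\norm{c}_\infty$. Its frequencies lie in a finite set $F\subset\ZZ^N$ containing $0$.

Let $\dim V=r$. If $F\cap V$ spans a proper subspace $V'$ of $V$, then $w_V=w_{V'}$, whence $\norm{c_V-c_{V'}}_\infty\le2\epsilon$ and $\norm{(L_V-\zeta)^{-1}}\le2M$. Only finitely many $V$ remain, and we fix one of them. By Step 1 it suffices to find $\lambda_0$ such that
\begin{equation}
\label{eq:global}
\norm{u}\le3M\norm{(L_V-\zeta)u}\quad\text{whenever } u\in\mathcal X_\kappa\cap\operatorname{dom}L,\ \lambda-\abs{\kappa_\perp}^2\ge\lambda_0.
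\end{equation}

\emph{Step 3.} We show that for each $\ell$ there is $\lambda_0$ such that
\begin{equation}
\label{eq:local}
\norm{u}\le2M\norm{h},\qquad h:=(L-w_V-\zeta)u,
\end{equation}
for all $u$ and $\lambda$ as in~\eqref{eq:global} for which the set of frequencies of $u$ has diameter at most $\ell$.

Let $\Omega$ be the sum of that set and $F\cap V$. For a large $\Gamma$, to be chosen, put $\Omega_0:=\{k\in\Omega:\abs{\abs{k}^2-\lambda}\le\Gamma\}$. If $k,k'\in\Omega_0$, then $\abs{k_V}^2\ge\lambda_0-\Gamma$, whereas
\[
2k_V\cdot(k'-k)=\abs{k'}^2-\abs{k}^2-\abs{k'-k}^2
\]
is bounded in terms of $\Gamma$, $\ell$ and $F$. The differences $k'-k$ belong to a finite set depending on $\ell$ and $F$ only. If they spanned $V$, then $\abs{k_V}$ would be bounded in terms of $\Gamma$, $\ell$ and $F$. So for large $\lambda_0$ they span a proper rational subspace $V'$ of $V$ (we take $V'=\{0\}$ if $\Omega_0$ is empty).

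Let $\Pi_0$ and $\Pi_1$ be the projections onto the frequencies in $\Omega_0$ and in $\Omega\setminus\Omega_0$, and let $G:=(L_{V'}-\zeta)^{-1}$, so that $\norm{G}\le M$. On the range of $\Pi_1$ the operator $L-\zeta$ has an inverse of norm at most $1/\Gamma$. Since $G(L-\zeta)=I+Gc_{V'}$, we obtain
\[
\norm{\Pi_1u}\le\frac{\norm{h}+\norm{c}_\infty\norm{u}}{\Gamma},\qquad
\norm{G\Pi_1}\le\frac{1+M\norm{c}_\infty}{\Gamma}.
\]
The function $d:=w_V-w_{V'}$ has no frequency in $V'$, so $\Pi_0d\,\Pi_0=0$. The frequencies of $u$ and of $du$ lie in $\Omega$. Consequently
\[
u=G\bigl(h+\Pi_1du+\Pi_0d\,\Pi_1u+(w_{V'}-c_{V'})u\bigr),
\]
and $\norm{u}\le M\norm{h}+M\epsilon\norm{u}+C\Gamma^{-1}(\norm{h}+\norm{u})$, where $C$ depends on $M$ and $\norm{c}_\infty$ only. For large $\Gamma$ this gives~\eqref{eq:local}.

\emph{Step 4.} Take a real $\chi\in C_c^\infty(\RR^N)$ with $\sum_{a\in\ZZ^N}\chi(\cdot-a)^2=1$, and let $\chi_a$ be the Fourier multiplier with symbol $\chi(k/R-a)$. For each $m\in F$ we have $\sum_a\abs{\chi((k+m)/R-a)-\chi(k/R-a)}^2=O(R^{-2})$, uniformly in $k$. So we can fix $R$ such that
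\[
\sum_a\norm{(\chi_aw_V-w_V\chi_a)u}^2\le\epsilon^2\norm{u}^2,\qquad u\in\mathcal X.
\]
Apply~\eqref{eq:local} to each $\chi_au$ and sum the squares. This gives $\norm{u}\le2M(\norm{(L_V-\zeta)u}+2\epsilon\norm{u})$, which implies~\eqref{eq:global}.
\end{proof}

\begin{theorem}
\label{thm:cube}
Let $D=(0,\pi)^N$ and assume \textup{\ref{AS-periodic}} and \textup{\ref{AS-cont}}. Then the Floquet solutions of~\eqref{eq:main} are complete, and there are no small solutions.
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:resolvent} with $V=\RR^N$, restricted to functions odd in each space variable. Let $\zeta=\lambda+\ii\eta$ with $\lambda\ge1$, and let $z=e^{\zeta T}$. Fix a smooth $\chi$ on $[0,T]$, equal to $1$ near $0$ and to $0$ near $T$. Given $f\in L_2(D)^n$, put
\[
v_0(t):=\chi(t)e^{\zeta t}U(t,0)f,\qquad h(t):=\chi'(t)e^{\zeta t}U(t,0)f,\qquad v_1:=(L-c-\zeta)^{-1}h.
\]
The function $v_1$ is periodic. As $\norm{\p_tv_1}\le\norm{Lv_1}$, it is continuous in $t$, and
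\[
\norm{v_1(0)}\le C(\norm{v_1}+\norm{Lv_1})\le C(1+\abs{\zeta})\norm{h}\le C\abs{z}^2\norm{f}.
\]
The difference $v:=v_0-v_1$ solves $(\p_t-\Delta-c-\zeta)v=0$ on $(0,T)$, and $v(0)-v(T)=f$. This means that $(I-zP)v(0)=f$. Hence $I-zP$ is onto, and therefore invertible, with $\norm{(I-zP)^{-1}}=O(\abs{z}^2)$ along a ray. Completeness follows from~\eqref{eq:Schatten} and Lemma~\ref{lm:Keldysh}. The same applies to $c^\dagger$, so Lemma~\ref{lm:duality} excludes small solutions.
\end{proof}

\section{Small solutions}
\label{sect:small}

Until the last theorem, $T=1$ and $D=B\times(0,\pi)^3$. Points of $D$ are written $(x,y)$, with $x=r\omega$, $r=\abs{x}$. We denote by $A$ the Dirichlet operator $-\Delta$ in $L_2(D)$, and put
\[
\sigma_k(y):=(2/\pi)^{3/2}\sin k_1y_1\,\sin k_2y_2\,\sin k_3y_3,\qquad k\in\NN^3.
\]

The idea is as follows. On an eigenspace of the ball made of spherical harmonics of degree $l$, one fixed potential of size $K$ acts as a nilpotent operator with a Jordan block of length $l+1$. It can amplify a vector by roughly $K^l$ and then let it fall back. The cube supplies copies of such eigenspaces whose eigenvalues tend to infinity with bounded gaps. Thanks to the amplification, couplings of size about $K^{-l/2}$ suffice to pass a solution from each copy to the next. They must be produced exactly, because any leak into a slower mode could eventually dominate. This costs a factor $e^{Cl}$, which a large $K$ absorbs.

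Below, $C$ stands for positive constants that may change from line to line. They depend neither on the indices $l$, $i$, $j$, $q$ nor on $K$. Constants $C_q$ may depend on $q$ as well. A family of smooth functions $g$, each associated with some $l\in\NN$, is called \emph{moderate} if
\[
\norm{g}_{C^q}\le C_q\,e^{Cl}\quad\text{for all }q=0,1,\dots
\]
A factor $l^{C_q}$ can be absorbed into this bound, and the product of two moderate families is moderate.

\subsection{Eigenfunctions of the ball}
\label{subsect:ball}

Let $\mathcal H_l$ be the space of spherical harmonics of degree $l$. The Dirichlet eigenfunctions of $B$ are $f_{l,p}(r)Y(\omega)$, with $Y\in\mathcal H_l$ and $p\in\NN$. Here $f_{l,p}$ is a multiple of $r^{-1/2}J_{l+1/2}(\mu_{l,p}r)$, normalized in $L_2((0,1),r^2\dd r)$, and $\mu_{l,p}$ is the $p$th positive zero of the Bessel function $J_{l+1/2}$. The eigenvalue is $\lambda_{l,p}:=\mu_{l,p}^2$; in particular $\lambda_{0,p}=\pi^2p^2$. We write $\lambda_l:=\lambda_{l,1}$ and $f_l:=f_{l,1}>0$. The following facts are classical (\cite[Chpt.~XV]{Wa}, \cite[Sect.~10.21]{NIST}):
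\begin{gather}
\mu_{l,p+1}-\mu_{l,p}\ge\pi,\qquad \mu_{l,1}=l+\tfrac12+\mathrm{const}\cdot l^{1/3}+O(l^{-1/3}),\label{eq:zeros}\\
f_l(r)=a_l\,r^l\prod_{p\ge1}\Bigl(1-\frac{\lambda_l}{\lambda_{l,p}}r^2\Bigr),\quad a_l>0,\qquad \sum_{p\ge1}\frac1{\lambda_{l,p}}=\frac1{4l+6}.\label{eq:product}
\end{gather}
Let $Y_l^\pm$ be the positive multiples of $(\omega_1\pm\ii\omega_2)^l$ of norm one, and let $e_l^\pm:=f_lY_l^\pm$. The normalized principal eigenfunction of $B$ is $\phi:=(4\pi)^{-1/2}f_0$.

\begin{lemma}
\label{lm:ball}
For all sufficiently large $l$ the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For integers $\abs{d}\le2$ and $p\ge2$,
\[
\lambda_{l+d}-\lambda_l=2dl+O(l^{2/3}),\qquad \lambda_{l+d,p}-\lambda_l\ge(p-1)l+(p-1)^2.
\]
The sum of $\abs{\lambda_{l+d,p}-\lambda_l}^{-1}$ over $\abs{d}\le2$, $p\ge1$, $(d,p)\ne(0,1)$, is at most $Cl^{-1}\log l$.
\item The functions $1/f_l$ on $[\frac14,\frac12]$ are moderate. So are the functions $f_lY/\phi$ on $\bar B$, where $Y\in\mathcal H_l$ and $\norm{Y}=1$.
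\item Let $S_l$ be multiplication by $(x_1+\ii x_2)^2$ followed by orthogonal projection, acting in the space $f_l\mathcal H_l$. Then $\norm{S_l}\le1$, $S_l^{l+1}=0$, and $(S_l^ae_l^-,e_l^+)=0$ for $0\le a<l$. The numbers
\[
\beta_l:=(S_l^le_l^-,e_l^+),\qquad \alpha_l:=((x_1-\ii x_2)e_l^+,e_{l-1}^+)
\]
have modulus at least $e^{-Cl}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:zeros}, $\mu_{l+d,1}-\mu_{l,1}=d+O(l^{-1/3})$. For $p\ge2$ it follows that $\mu_{l+d,p}-\mu_{l,1}\ge(p-1)\pi-2.1\ge p-1$. Multiplying by the sum of the two zeros gives both formulas, and the bound on the series follows from them.

(ii) Write $f_l=a_lr^l(1-r^2)G_l(r^2)$, where $G_l(z):=\prod_{p\ge2}(1-z\lambda_l/\lambda_{l,p})$. The ratios $\lambda_l/\lambda_{l,p}$ are at most $1$, and by~\eqref{eq:product} their sum is at most $Cl$. Thus $\abs{G_l(z)}\le e^{Cl}$ for $\abs{z}\le2$, and $\abs{G_l(z)}\ge e^{-Cl}$ for $\abs{z}\le\frac12$. The normalization of $f_l$ now gives $e^{-Cl}\le a_l\le e^{Cl}$. By Cauchy's estimates, $G_l$ is moderate on $[0,1]$ and $1/G_l$ is moderate on $[0,\frac14]$. This proves the first assertion. For the second, note that $G_0>0$ on $[0,1]$. Also, $r^lY$ is a polynomial of degree $l$ bounded by $\sqrt{2l+1}$ on $B$, hence moderate by Markov's inequality.

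(iii) The azimuthal numbers in $\mathcal H_l$ run from $-l$ (for $Y_l^-$) to $l$ (for $Y_l^+$), and $S_l$ raises them by two. Since $\abs{x_1+\ii x_2}\le1$, the first three assertions follow.

Let $\mathsf L=(\mathsf L_1,\mathsf L_2,\mathsf L_3)$ be the angular momentum operators. The representation of $SO(3)$ on traceless quadratic forms occurs exactly once in $\operatorname{End}\mathcal H_l$. Hence (the Wigner--Eckart theorem) the compression of such a form $Q(\omega)$ to $\mathcal H_l$ equals $\kappa_lQ(\mathsf L)$, with products symmetrized and $\kappa_l$ independent of $Q$. Test this on $Q=3\omega_3^2-\abs{\omega}^2$ and $Y_l^+$. Since $(\omega_3^2Y_l^+,Y_l^+)=1/(2l+3)$, we find $\kappa_l=-2/((2l-1)(2l+3))$. Therefore
\[
S_l=\rho_l\kappa_l(\mathsf L_1+\ii\mathsf L_2)^2,\qquad \rho_l:=\int_0^1r^4f_l^2\,\dd r .
\]
By the Cauchy--Schwarz inequality, $1\le\rho_l\int_0^1f_l^2\,\dd r\le\rho_l\lambda_l/(l(l+1))$, so $\rho_l\ge1/C$. Since $\norm{(\mathsf L_1+\ii\mathsf L_2)^{2l}Y_l^-}=(2l)!\ge(2l/e)^{2l}$, we get $\abs{\beta_l}=(\rho_l\abs{\kappa_l})^l(2l)!\ge e^{-Cl}$.

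Finally, the integrand defining $\alpha_l$ is at least $(4\pi)^{-1}rf_lf_{l-1}(\omega_1^2+\omega_2^2)^l$. We integrate over the set where $\frac14\le r\le\frac12$ and $\omega_1^2+\omega_2^2\ge\frac12$, and use (ii).
\end{proof}

\subsection{A difference equation with a small solution}
\label{subsect:difference}

Let $K\ge1$. We start by constructing a pulse of finite duration in a single eigenspace.

\begin{lemma}
\label{lm:pulse}
Let $l$ be large. Let $\mathcal T\subset\ZZ$ be such that each integer $m$ with $\abs{m}\le l+1$ lies within distance $l/4$ of a pair $\{t,t+1\}\subset\mathcal T$. Then there is a sequence $(\xi_m)_{m\in\ZZ}$ in $f_l\mathcal H_l$, vanishing for $\abs{m}\ge2l$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\xi_0,e_l^+)=K^l\beta_l$, and $(\xi_m,e_l^+)=0$ for $m\ne0$;
\item $\eta_m:=\xi_{m+1}+\xi_{m-1}-KS_l\xi_m$ vanishes for $m\notin\mathcal T$;
\item $\norm{\xi_m}\le e^{Cl}K^l$ and $\norm{\eta_m}\le e^{Cl}K^{l/4}$ for all $m$.
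\end{enumerate}
\end{lemma}

\begin{proof}
Identify a finitely supported sequence with the Laurent polynomial $\sum_m\xi_m\zeta^m$. The map $\xi\mapsto\eta$ is then multiplication by $\mathcal D:=\zeta+\zeta^{-1}-KS_l$. As $S_l^{l+1}=0$, the polynomial
\[
\xi^0:=\sum_{a=0}^{l}(\zeta+\zeta^{-1})^{l-a}(KS_l)^ae_l^-
\]
satisfies $\mathcal D\xi^0=(\zeta+\zeta^{-1})^{l+1}e_l^-$. It has property (i), by Lemma~\ref{lm:ball}(iii).

The right-hand side is a sum of $2^{l+1}$ terms $\zeta^me_l^-$ with $\abs{m}\le l+1$. We move each of them to the nearest pair $\{t,t+1\}\subset\mathcal T$. If $m>t+1$, we remove the highest power repeatedly by means of
\[
\zeta^mv=\mathcal D(\zeta^{m-1}v)+\zeta^{m-1}KS_lv-\zeta^{m-2}v.
\]
If $m<t$, we use the mirror image of this identity. At most $l/4$ steps are needed. Each step multiplies the sum of the norms of the coefficients by at most $K+1$, and raises the power of $S_l$ by at most one.

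We arrive at $\mathcal D\xi^0=\mathcal D\xi^1+\eta$, where $\eta$ is supported in $\mathcal T$. The coefficients of $\xi^1$ and $\eta$ have norm at most $e^{Cl}K^{l/4}$. Those of $\xi^1$ are combinations of $S_l^ae_l^-$ with $a\le l/4$, and so are orthogonal to $e_l^+$. Thus $\xi:=\xi^0-\xi^1$ has all the required properties.
\end{proof}

We now choose the eigenspaces. Put $l_i:=i^8$ for $i\ge i_0$. The integer $i_0$ is large; it will be increased finitely many times, and it does not depend on $K$. By the three-square theorem, for each integer $\nu\ge0$ we can fix $k(\nu)\in\NN^3$, with odd coordinates, such that $\abs{k(\nu)}^2=8\nu+3$. Enumerate lexicographically, by $j=1,2,\dots$, the pairs $(i,\nu)$ with
\[
i\ge i_0,\qquad \nu\ge0,\qquad \lambda_{l_i}+8\nu+3\le\lambda_{l_{i+1}}.
\]
If $j$ corresponds to $(i,\nu)$, we say that $j$ has \emph{level} $i$, and put
\[
l(j):=l_i,\quad k^j:=k(\nu),\quad \Lambda_j:=\lambda_{l_i}+8\nu+3,\quad H_j:=\{f_{l_i}Y\sigma_{k^j}:Y\in\mathcal H_{l_i}\}.
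\]
Then $A=\Lambda_j$ on $H_j$, and
\begin{equation}
\label{eq:blocks}
3\le\Lambda_{j+1}-\Lambda_j\le11,\qquad \abs{k^j}\le C\,l(j)^{15/16}.
\end{equation}
The second bound holds because $\lambda_{l_{i+1}}-\lambda_{l_i}=O(l_i^{15/8})$. The number of indices of level $i$ tends to infinity with $i$ and is at most $l_i^2$. The corresponding vectors $k^j$ are distinct.

Let $\mathcal B$ be the algebraic direct sum of the mutually orthogonal spaces $H_j$. Let $S\colon\mathcal B\to\mathcal B$ act on $H_j$ as $S_{l(j)}$ in the variable $x$, and let $b_j(v):=(v,e^+_{l(j)}\sigma_{k^j})$.

\begin{proposition}
\label{prop:difference}
For each $K\ge1$ there are vectors
\begin{equation}
\label{eq:vj}
v_j\in\sum_{\abs{j'-j}\le20}H_{j'},\qquad \norm{v_j}\le e^{Cl(j)}K^{-l(j)/2},
\end{equation}
and a sequence $(z_m)_{m\ge-1}$ in $\mathcal B$ with $z_0\ne0$ such that, with $Rz:=\sum_jb_j(z)v_j$,
\begin{equation}
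\label{eq:difference}
e^Az_{m+1}+e^{-A}z_{m-1}=(KS+R)z_m,\qquad m\ge0.
\end{equation}
Moreover, $\norm{z_m}\le M\exp(-\gamma m^{5/3})$ for $m\ge0$, with some $M,\gamma>0$.
\end{proposition}

\begin{proof}
Define integers $t_j$ by $t_1=0$ and
\[
t_{j+1}-t_j=\begin{cases}1&\text{for odd }j,\\ \lfloor l(j)/4\rfloor&\text{for even }j.\end{cases}
\]
Let $\mathcal T$ consist of all $t_j$ and all negative integers. For large $i_0$ we have $0.9\le l(j')/l(j)\le1.1$ whenever $\abs{j'-j}\le20$. Twenty consecutive increments include ten long ones, so
\begin{equation}
\label{eq:near}
\abs{t_{j'}-t_j}\le2l(j)\quad\text{implies}\quad\abs{j'-j}<20.
\end{equation}
It follows that $\mathcal T-t_j$ satisfies the hypothesis of Lemma~\ref{lm:pulse} with $l=l(j)$. Let $\xi^j$ and $\eta^j$ be the resulting sequences multiplied by $\sigma_{k^j}$. They take values in $H_j$.

Let $\Phi$ be the continuous function with $\Phi(0)=0$ that has slope $\Lambda_j$ on $[t_j,t_{j+1}]$ and slope $\Lambda_1$ on $(-\infty,0]$. Put $\Phi_j(t):=\Phi(t_j)+\Lambda_j(t-t_j)$. By~\eqref{eq:blocks} and~\eqref{eq:near},
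\begin{equation}
\label{eq:tangent}
\abs{\Phi(t)-\Phi_j(t)}\le Cl(j)\quad\text{for }\abs{t-t_j}\le2l(j).
\end{equation}
Define
\[
z_m:=\sum_je^{-\Phi_j(m)}\xi^j_{m-t_j},\qquad w_m:=\sum_je^{-\Phi_j(m)}\eta^j_{m-t_j}.
\]
The number of nonzero terms in these sums is bounded uniformly in $m$. Since $A=\Lambda_j$ on $H_j$,
\[
e^Az_{m+1}+e^{-A}z_{m-1}-KSz_m=w_m .
\]
By Lemma~\ref{lm:pulse}(ii), $w_m=0$ if $m\ge0$ is not one of the $t_j$. By Lemma~\ref{lm:pulse}(i), $b_j(z_m)=0$ for $m\ne t_j$, while
\[
b_j(z_{t_j})=e^{-\Phi(t_j)}K^{l(j)}\beta_{l(j)}\ne0.
\]
In particular $z_0\ne0$, and~\eqref{eq:difference} holds with $v_j:=w_{t_j}/b_j(z_{t_j})$. By~\eqref{eq:near}, $v_j$ lies in the space indicated in~\eqref{eq:vj}. By~\eqref{eq:tangent} and Lemmas~\ref{lm:pulse}(iii) and~\ref{lm:ball}(iii), $\norm{v_j}\le e^{Cl}K^{1.1l/4-l}$ with $l=l(j)$. This proves~\eqref{eq:vj}.

As $j\to\infty$, the quantities $\Lambda_j$, $l(j)$ and $t_j$ are of the exact orders $j$, $j^{1/2}$ and $j^{3/2}$. Hence $\Phi(m)$ is of the exact order $m^{5/3}$, and the indices contributing to $z_m$ have $l(j)=O(m^{1/3})$. By~\eqref{eq:tangent} and Lemma~\ref{lm:pulse}(iii), $\norm{z_m}\le\exp(-\Phi(m)+O(m^{1/3}))$, where the last term depends on $K$.
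\end{proof}

\subsection{Operators realized by potentials}
\label{subsect:realization}

Let $\mathcal F$ be the space of finite linear combinations of eigenfunctions of $A$. Given a reference time $s\in[0,1]$ and $v\in\mathcal F$, we write $v^s(t):=e^{-(t-s)A}v$, $t\in\RR$.

\begin{definition}
Let $\mathcal V\subset\mathcal F$ be spanned by eigenfunctions of $A$, let $X\colon\mathcal V\to\mathcal F$ be linear, and let $J$ be a bounded open interval. A function $g\in C_c^\infty(J\times\bar D)$ \emph{realizes $X$ in $J$} if, for each $v\in\mathcal V$, the solution of
\[
w_t+Aw=g\,v^s
\]
that vanishes to the left of $J$ equals $(Xv)^s$ to the right of $J$.
\end{definition}

By the Duhamel formula, this is the case if and only if
\begin{equation}
\label{eq:criterion}
\int_Je^{(\mu-\lambda)(t-s)}\bigl(g(t)v,\psi\bigr)\,\dd t=(Xv,\psi)
\end{equation}
whenever $Av=\lambda v$ and $A\psi=\mu\psi$, with $v$ in a spanning set of $\mathcal V$ and $\psi$ of the form $f_{l',p}Y'\sigma_{k'}$, $Y'\in\mathcal H_{l'}$.

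\begin{lemma}
\label{lm:S}
The operator $S\colon\mathcal B\to\mathcal B$ is realized in $(0,\frac14)$.
\end{lemma}

\begin{proof}
Take $g=\theta(t)(x_1+\ii x_2)^2$. For $v\in H_j$ of level $i$, only those $\psi$ with $k'=k^j$ and $l'=l_i+d$, $\abs{d}\le2$, contribute to~\eqref{eq:criterion}. For them $\mu-\lambda=\lambda_{l_i+d,p}-\lambda_{l_i}$. Let $\mathcal E_1$ consist of these numbers, for all $i\ge i_0$ and $(d,p)\ne(0,1)$. By Lemma~\ref{lm:ball}(i),
\[
\sum_{E\in\mathcal E_1}\abs{E}^{-1}\le C\sum_{i\ge i_0}l_i^{-1}\log l_i\le\frac1{80}
\]
if $i_0$ is large. With $\theta$ from Lemma~\ref{lm:filter}, the terms with $(d,p)\ne(0,1)$ vanish, and those with $(d,p)=(0,1)$ give $(Sv,\psi)$.
\end{proof}

In the rest of this subsection $l=l_i$ for some $i\ge i_0$. The next lemma separates level $i$ from all the others. Define $X_1$ on $\mathcal B$ as follows. If $j$ has level $i$, then $X_1$ acts on $H_j$ as multiplication by $x_1-\ii x_2$ followed by the orthogonal projection onto $f_{l-1}\mathcal H_{l-1}\sigma_{k^j}$. On the other spaces $H_j$ it is zero.

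\begin{lemma}
\label{lm:X1}
In any interval $J\subset(0,1)$ of length $1/(3i^2)$, the operator $X_1$ is realized by a moderate function.
\end{lemma}

\begin{proof}
Put $E_*:=\lambda_{l-1}-\lambda_l$, so that $-3l\le E_*\le-l$. Take
\[
g=\theta(t)e^{-E_*(t-s)}(x_1-\ii x_2).
\]
The differences $\mu-\lambda$ that occur in~\eqref{eq:criterion} are $E=\lambda_{l_{i'}+d,p}-\lambda_{l_{i'}}$, with $i'\ge i_0$, $d=\pm1$ and $p\ge1$. We need $\theta$ to have integral one and to annihilate $e^{(E-E_*)t}$ for all $(i',d,p)\ne(i,-1,1)$. We estimate $\sum\abs{E-E_*}^{-1}$ by Lemma~\ref{lm:ball}(i).

If $(d,p)\ne(-1,1)$, then $E>0$ and $E-E_*\ge\max\{E,\,l+(p-1)^2\}$. These terms contribute at most
\[
Ci\,l^{-1/2}+C\sum_{i'>i}l_{i'}^{-1}\log l_{i'}\le Ci^{-3}.
\]
If $(d,p)=(-1,1)$ and $i'\ne i$, then $E=-2l_{i'}+O(l_{i'}^{2/3})$, and likewise for $E_*$. As $\abs{l_i-l_{i'}}\ge\max\{i,i'\}^7$, we have $\abs{E-E_*}\ge\max\{i,i'\}^7$ for large $i_0$. These terms contribute at most $Ci^{-6}$.

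For large $i_0$ the total is at most $1/(60i^2)$. So Lemma~\ref{lm:filter} applies with $\mathcal E_0=\emptyset$, and the resulting $g$ is moderate.
\end{proof}

Next we extract a single coefficient. Define
\[
X_2(f_{l-1}Y\sigma_k):=(Y,Y_{l-1}^+)\,\phi\,\sigma_k,\qquad Y\in\mathcal H_{l-1},\ k\in\NN^3.
\]
Since $x_1-\ii x_2$ lowers the azimuthal number by one,
\begin{equation}
\label{eq:X2X1}
X_2X_1v=\alpha_l\,b_j(v)\,\phi\,\sigma_{k^j}\qquad\text{for }v\in H_j,\ j\text{ of level }i.
\end{equation}

\begin{lemma}
\label{lm:X2}
In any interval $J\subset(s-1/l,s+1/l)$ of length $1/(3l)$, the operator $X_2$ is realized by a moderate function.
\end{lemma}

\begin{proof}
Put $\Psi_{l',p}(t,r):=e^{\lambda_{l',p}(t-s)}f_{l',p}(r)$. It suffices to find a moderate $h\in C_c^\infty(J\times(\frac14,\frac12))$ such that, for $0\le l'\le2l$ and $p\ge1$,
\begin{equation}
\label{eq:moments}
\iint h\,\Psi_{l',p}\,\dd r\,\dd t=\begin{cases}1&\text{if }(l',p)=(0,1),\\0&\text{otherwise.}\end{cases}
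\end{equation}
Indeed, the function
\[
g:=\sqrt{4\pi}\;\overline{Y_{l-1}^+(\omega)}\;\frac{h(t,r)\,e^{\lambda_{l-1}(t-s)}}{r^2f_{l-1}(r)}
\]
is then moderate, by Lemma~\ref{lm:ball}(ii) and because $\lambda_{l-1}\abs{t-s}\le Cl$ on $J$. For $v=f_{l-1}Y\sigma_k$ and $\psi=f_{l',p}Y'\sigma_k$, the left-hand side of~\eqref{eq:criterion} is the product of $\sqrt{4\pi}\,(\overline{Y_{l-1}^+}Y,Y')$ and the integral in~\eqref{eq:moments}. The first factor vanishes for $l'>2l$, and equals $(Y,Y_{l-1}^+)$ for $Y'=(4\pi)^{-1/2}$. So~\eqref{eq:criterion} holds.

We first satisfy~\eqref{eq:moments} for $l'=0$. Apply Lemma~\ref{lm:filter} in the middle half of $J$ to the numbers $\pi^2(p^2-1)$, $p\ge2$, placing those with $p\le Cl$ in $\mathcal E_0$ and the rest in $\mathcal E_1$. In view of
\begin{equation}
\label{eq:sinh}
\prod_{p\ge1}\Bigl(1+\frac{a^2}{p^2}\Bigr)=\frac{\sinh\pi a}{\pi a}\le e^{\pi a},\qquad a>0,
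\end{equation}
the resulting function is bounded by $e^{Cl}$. Convolve it $5l$ times with $\varrho_{1/(10l^2)}$, and call the result $\theta$. Then $\theta$ is supported in $J$, still has integral one, and still annihilates the same exponentials. Likewise, let $\chi$ be a fixed nonnegative function in $C_c^\infty((\frac13,\frac25))$ of integral one, convolved $5l$ times with $\varrho_{1/(10l)}$. It is supported in $(\frac14,\frac12)$. Placing each derivative on a different factor of the convolution, we get
\begin{equation}
\label{eq:derivatives}
\abs{\theta^{(a)}}\le e^{Cl}(Cl^2)^a,\qquad\abs{\chi^{(a)}}\le C(Cl)^a,\qquad 0\le a\le5l.
\end{equation}
The function
\[
h_0(t,r):=\Bigl(\int\chi f_0\,\dd r\Bigr)^{-1}\theta(t)e^{-\pi^2(t-s)}\chi(r)
\]
satisfies~\eqref{eq:moments} for $l'=0$.

To deal with the other degrees, observe that the radial equation can be written as
\[
\bigl(r^2\p_t+\p_rr^2\p_r\bigr)\Psi_{l',p}=l'(l'+1)\Psi_{l',p},
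\]
where the operator on the left depends neither on $l'$ nor on $p$. Its formal transpose is $\mathcal Q:=-r^2\p_t+\p_rr^2\p_r$. Put
\[
h:=\prod_{d=1}^{2l}\Bigl(1-\frac{\mathcal Q}{d(d+1)}\Bigr)h_0.
\]
Integration by parts gives
\[
\iint h\,\Psi_{l',p}\,\dd r\,\dd t=\prod_{d=1}^{2l}\Bigl(1-\frac{l'(l'+1)}{d(d+1)}\Bigr)\iint h_0\Psi_{l',p}\,\dd r\,\dd t,
\]
so $h$ satisfies all the conditions~\eqref{eq:moments}.

It remains to estimate $h$. For functions supported in $J\times(\frac14,\frac12)$ let
\[
\abs{F}_\nu:=\max_{2a+b\le\nu}\,l^{-2a-b}\sup\abs{\p_t^a\p_r^bF}.
\]
By the Leibniz rule, $\abs{rF}_\nu\le(1+\nu/l)\abs{F}_\nu$. Hence $\abs{\mathcal QF}_{\nu-2}\le Cl^2\abs{F}_\nu$ for $2\le\nu\le5l$. By~\eqref{eq:derivatives}, $\abs{h_0}_{5l}\le e^{Cl}$. Using~\eqref{eq:sinh} once more,
\[
\abs{h}_l\le\abs{h_0}_{5l}\prod_{d=1}^{2l}\Bigl(1+\frac{Cl^2}{d^2}\Bigr)\le e^{Cl}.
\]
Thus the derivatives of $h$ of order at most $q$ are bounded by $l^{2q}e^{Cl}$ when $l\ge2q$. The finitely many $l<2q$ affect only $C_q$. So $h$ is moderate.
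\end{proof}

It remains to select one index $j$ and to produce $v_j$. Let $\bar k$ be the largest coordinate of the vectors $k^j$ of level $i$. Let $\mathcal V$ be spanned by the functions $\phi\sigma_k$ with $k_1,k_2,k_3\le\bar k$. For $a\in\{1,2,3\}$ and $1\le\kappa\le\bar k$, define $Z_{a,\kappa}\colon\mathcal V\to\mathcal V$ as follows. If $k_a\ne\kappa$, it annihilates $\phi\sigma_k$. If $k_a=\kappa$, it replaces the factor $\sin\kappa y_a$ by $\sin y_a$. Finally, let $\phi_0:=\phi\,\sigma_{(1,1,1)}$ be the principal eigenfunction of $A$.

\begin{lemma}
\label{lm:Z}
Let $J\subset(s-1/l,s+1/l)$ be an interval of length at least $l^{-4}$. Each of the following operators is realized in $J$ by a moderate function:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the operator $Z_{a,\kappa}$;
\item the operator on $\mathbb C\phi_0$ that takes $\phi_0$ to a given unit vector $v\in H_{j'}$, where $l(j')\le2l$.
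\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $g=-2\theta(t)e^{(\kappa^2-1)(t-s)}\cos((\kappa+1)y_a)$. We have
\[
-2\cos((\kappa+1)y_a)\sin k_ay_a=-\sum_\pm\sin\bigl((k_a\pm(\kappa+1))y_a\bigr).
\]
In~\eqref{eq:criterion} these two terms are multiplied by $\int\theta(t)e^{E(t-s)}\dd t$, with $E=2(\kappa+1)(\kappa\pm k_a)$. Now $E=0$ only for the lower sign and $k_a=\kappa$, and the corresponding term is $\sin y_a$. Let $\mathcal E_0$ consist of the remaining values of $E$. These are at most $2\bar k$ nonzero integers. By~\eqref{eq:blocks}, the product in Lemma~\ref{lm:filter} is at most $(Cl^5)^{2\bar k}\le e^{Cl}$, and $\kappa^2\abs{t-s}\le Cl$ on $J$. So $g$ is moderate.

(ii) Take $g=\theta(t)\,v^s(t)/\phi_0^s(t)$, with $\theta$ from Lemma~\ref{lm:filter} for $\mathcal E_0=\mathcal E_1=\emptyset$. Then $g\phi_0^s=\theta v^s$, so $g$ realizes the operator. The function $v/\phi_0$ is moderate by Lemma~\ref{lm:ball}(ii), since $\sin(\kappa y)/\sin y$ is a sum of $\kappa$ exponentials $e^{\ii my}$ with $\abs{m}<\kappa$. The factor depending on $t$ is moderate because $\Lambda_{j'}\le Cl^2$.
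\end{proof}

\subsection{Construction of the potential}
\label{subsect:construction}

\begin{proposition}
\label{prop:period-map}
Let $K$ be sufficiently large, and let $R$ be as in Proposition~\ref{prop:difference}. There is a complex $7\times7$ potential $c\in C^\infty(\RR\times\bar D)$, of period $1$, whose period map satisfies
\begin{equation}
\label{eq:period-map}
P(z,z',0,\dots,0)=\bigl(e^{-A}(z'+KSz+Rz),\,-e^{-A}z,\,0,\dots,0\bigr),\qquad z,z'\in\mathcal B.
\end{equation}
\end{proposition}

\begin{proof}
We define $c$ for $0\le t\le1$ and follow the solution with $u(0)=(z,z',0,\dots,0)$. Entries of $c$ are zero wherever they are not specified. The first row will vanish for $t\le\frac34$, so that $u^1(t)=e^{-tA}z$ there. The second column will also vanish for $t\le\frac34$, so $u^2$ does not act on any component in that time.

\emph{Step 1.} On $(0,\frac14)$ let $c^{21}$ be $K$ times the function from Lemma~\ref{lm:S}. As $S$ commutes with $A$, this adds $e^{-tA}KSz$ to $u^2$.

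\emph{Step 2.} In $(\frac14,\frac34)$ place, from left to right, disjoint intervals $J_i$ of length $i^{-2}$, $i\ge i_0$. Fix $i$. Let $l=l_i$, let $s$ be the midpoint of $J_i$, and let $\delta=\delta_i>0$ be a number to be chosen.

We use the following operation. Suppose that on an interval $J$ we have $u^\beta=v^s$, with $v$ in the domain of $X$, and that $u^\alpha=0$ at the left endpoint of $J$. Let $g_-$ and $g_+$ realize $X$ in the left and in the right third of $J$. Let $c^{\alpha\beta}=\delta(g_--g_+)$ be the only nonzero entry of row $\alpha$ on $J$. Then
\[
u^\alpha=\delta(Xv)^s\ \text{ on the middle third of }J,\qquad u^\alpha=0\ \text{ at the right endpoint of }J.
\]
We call this \emph{loading $u^\alpha$ from $u^\beta$ by $X$ over $J$}.

Load $u^3$ from $u^1=(e^{-sA}z)^s$ by $X_1$ over $J_i$. The interval $J':=(s-\frac1{2l},s+\frac1{2l})$ lies in the middle third of $J_i$. Load $u^4$ from $u^3$ by $X_2$ over $J'$. By~\eqref{eq:X2X1}, on the middle third of $J'$,
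\[
u^4=\delta^2\alpha_l\sum_{j\text{ of level }i}e^{-s\Lambda_j}b_j(z)\,(\phi\sigma_{k^j})^s .
\]
Divide that middle third into equal intervals $I_j$, one for each $j$ of level $i$. Then load
\begin{itemize}
\item $u^5$ from $u^4$ by $Z_{1,k^j_1}$ over $I_j$,
\item $u^6$ from $u^5$ by $Z_{2,k^j_2}$ over the middle third of $I_j$,
\item $u^7$ from $u^6$ by $Z_{3,k^j_3}$ over the middle ninth of $I_j$.
\end{itemize}
All the intervals used here have length at least $1/(81l^3)\ge l^{-4}$, so Lemma~\ref{lm:Z} applies. The vectors $k^j$ of level $i$ are distinct. Therefore, on the middle twenty-seventh part of $I_j$,
\[
u^7=\delta^5\alpha_le^{-s\Lambda_j}b_j(z)\,\phi_0^s .
\]
In that part let $c^{27}$ realize the operator
\begin{equation}
\label{eq:write}
\phi_0\mapsto\delta^{-5}\alpha_l^{-1}e^{s(\Lambda_j-A)}v_j .
\end{equation}
By~\eqref{eq:vj}, a combination of at most $41$ functions from Lemma~\ref{lm:Z}(ii) does this. The effect is to add $b_j(z)e^{-tA}v_j$ to $u^2$.

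At the right endpoint of $J_i$ the components $u^3,\dots,u^7$ vanish again, so the procedure can be repeated on $J_{i+1}$. Only finitely many $b_j(z)$ are nonzero, and the total added to $u^2$ is $e^{-tA}Rz$.

\emph{Step 3.} We check smoothness. By Lemmas~\ref{lm:X1}--\ref{lm:Z}, all the functions $g_\pm$ have $C^q$-norm at most $C_qe^{C_*l}$, with one constant $C_*$. Choose $\delta:=e^{-(C_*+1)l}$. The entries used for loading then have $C^q$-norm at most $C_qe^{-l}$ on $J_i\times\bar D$. By~\eqref{eq:blocks}, \eqref{eq:vj}, \eqref{eq:write} and Lemmas~\ref{lm:ball}(iii) and~\ref{lm:Z}(ii), the $C^q$-norm of $c^{27}$ there is at most $C_qe^{Cl}K^{-l/2}$, where $C$ depends neither on $q$ nor on $K$. Fix $K$ so large that this is at most $C_qe^{-l}$. The part of $c$ defined in Step 2 is now a series of smooth functions, compactly supported in the sets $J_i\times\bar D$, which converges in every $C^q$.

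In particular $c$ is bounded. The solution is therefore unique, and continuous at the point where the $J_i$ accumulate. So at $t=\frac34$ we have
\[
u=\bigl(e^{-tA}z,\ e^{-tA}(z'+KSz+Rz),\ 0,\dots,0\bigr).
\]

\emph{Step 4.} On $(\frac34,1)$ put $c^{12}=-c^{21}=\theta(t)$, where $\theta\in C_c^\infty((\frac34,1))$ has integral $\pi/2$. This commutes with $A$ and produces the rotation $(u^1,u^2)\mapsto(u^2,-u^1)$, which gives~\eqref{eq:period-map}. As $c$ vanishes near $t=0$ and near $t=1$, its periodic extension is smooth.
\end{proof}

\begin{theorem}
\label{thm:small}
Let $N\ge6$, $n\ge14$ and $D=B\times(0,\pi)^{N-3}$. There is a real potential $c\in C^\infty(\RR\times\bar D)$, of period $1$, for which~\eqref{eq:main} has a nonzero real solution satisfying~\eqref{eq:decay}. For the potential $c^\dagger$, the closed span of the initial values of Floquet solutions has infinite codimension. If $n\ge28$, all entries of $c$ can be taken nonnegative.
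\end{theorem}

\begin{proof}
Let first $N=6$. Take $c$ from Proposition~\ref{prop:period-map} and $(z_m)$ from Proposition~\ref{prop:difference}. By~\eqref{eq:difference} and~\eqref{eq:period-map}, the solution with $u(0)=(z_0,-e^{-A}z_{-1},0,\dots,0)\ne0$ satisfies
\[
u(m)=(z_m,-e^{-A}z_{m-1},0,\dots,0),\qquad m=0,1,\dots
\]
Since $\norm{u(t)}\le e^{\norm{c}_\infty}\norm{u(m)}$ for $m\le t\le m+1$, we obtain~\eqref{eq:decay}. Separating real and imaginary parts gives a real system of $14$ equations. For larger $n$ we add zero rows and columns. For $N>6$ we keep $c$ and multiply $u$ by $e^{-t}\sin y_a$ for each additional variable $y_a$. The assertion on $c^\dagger$ follows from Lemma~\ref{lm:duality}.

Finally, let $c$ be the real $14\times14$ potential, and let $E$ be the $14\times14$ matrix all of whose entries equal $\norm{c}_\infty+1$. The potential
\[
\begin{pmatrix}c+E&E\\E&c+E\end{pmatrix}
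\]
has positive entries, and $(u,-u)$ solves the corresponding system. For $n>28$ we again add zero rows and columns.
\end{proof}

\end{document}
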